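# A short proof of the $L^p$ estimates for $\bar\partial$ on products of planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a product of bounded planar domains with $C^2$ boundaries, the canonical solution of $\bar\partial u=f$ satisfies $\|u\|_p\le C\|f\|_p$ for $1\le p\le\infty$, with $C$ independent of $p$. We give a short, self-contained proof of this theorem of Yuan. The solution is written as a single integral of one-variable resolvents. The only estimate needed is a gradient bound for the resolvent, which we derive from the maximum principle.

## 1. Introduction

Let $\Omega=D_1\times\dots\times D_n$, where each $D_j\subset\mathbb C$ is a bounded domain. We assume the *exterior disc condition*: for some $r>0$, every boundary point of $D_j$ lies on the boundary of an open disc of radius $r$ disjoint from $D_j$. Every bounded domain with $C^2$ boundary satisfies this condition.

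Write $\langle g,h\rangle=\int g\bar h$. For $f=\sum f_j\,d\bar z_j$, put $\|f\|_p=\sum\|f_j\|_p$. Derivatives are taken in the sense of distributions. We call a solution $u\in L^1(\Omega)$ of $\bar\partial u=f$ *canonical* if it is orthogonal to all bounded holomorphic functions.

**Theorem.** *Let $1\le p\le\infty$, and let $f\in L^p_{(0,1)}(\Omega)$ be $\bar\partial$-closed. Then $\bar\partial u=f$ has exactly one canonical solution, and*
$$\|u\|_p\le C\|f\|_p,$$
*where $C$ depends only on $n$, $r$ and the diameters of the $D_j$. Moreover, $u$ is orthogonal to every holomorphic function in $L^{p'}(\Omega)$, where $1/p+1/p'=1$.*

By the last assertion, $u$ is the usual $L^2$-minimal solution whenever $f\in L^2$. The case $p=\infty$ on the polydisc answers a question of Kerzman [K].

### Previous results

Henkin [H] and Landucci [La] proved uniform estimates on the bidisc for data differentiable up to the boundary. After work of Chen–McNeal [CM] and Fassina–Pan [FP], Dong, Pan and Zhang [DPZ] proved the uniform estimate for the canonical solution, for $C^2$ factors and $f$ continuous on $\overline\Omega$.

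Building on [DPZ], Yuan [Y, Theorem 1.1] obtained the estimate for $C^2$ factors and all $1\le p\le\infty$. Independently, Li [Li1, Li2] answered Kerzman's question for $C^{1,\alpha}$ factors, and for piecewise $C^1$ factors with the exterior disc condition. Li, Long and Luo [LLL] treat a non-canonical solution for Lipschitz factors and $1<p\le\infty$.

The proofs of Yuan and Li are the simplest I know for the canonical solution. Both have four stages:

1. Estimate the Green function and its first and mixed second derivatives pointwise.
2. For smooth $f$, write a solution formula containing derivatives of $f$.
3. Split the product kernels, integrate by parts repeatedly, and estimate the resulting singular kernels in several variables.
4. Reach $L^p$ data by smoothing $f$ and, in general, exhausting $\Omega$ with uniform control of the kernels.

### What is new

The new ingredient is the solution formula (8), together with its direct verification. Stage 1 is replaced by one first-order operator bound, proved in full in Section 2. Stages 2–4 disappear: formula (8) contains no derivative of $f$, it is bounded on all $L^p$ by inspection, and the product rule shows that it solves the equation for $L^1$ data. As a by-product, no boundary smoothness is needed beyond the exterior disc condition.

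Here is the idea. Li [Li1] writes the solution as a telescoping sum in which the Bergman projections of the factors are applied one after another. These projections are unbounded on $L^1$ and $L^\infty$. We instead deform the identity to the Bergman projection in all variables at once, along a path $A_t$, $0\le t<\infty$. The norm of $A_t$ grows at most like $\log t$, while its derivative is $\bar\partial$ followed by an operator of norm $O(t^{-3/2})$. This decay absorbs any power of the logarithm.

The proof uses only textbook facts: the $H^1_0$ solution of the Dirichlet problem, its interior regularity, the weak maximum principle [GT, Chapter 8], basic properties of subharmonic functions, and the Riesz–Thorin theorem.

## 2. One variable

Let $D$ be one of the factors, and let $\delta(z)=\operatorname{dist}(z,\partial D)$. In this section, constants $C$ depend only on $r$ and $\operatorname{diam}D$. Put
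$$\bar\partial=\frac{\partial}{\partial\bar z},\qquad \vartheta=-\frac{\partial}{\partial z},\qquad L=\bar\partial\vartheta=-\tfrac14\Delta ,$$
so that $\vartheta$ is the formal adjoint of $\bar\partial$. For $t\ge0$ and $g\in L^2(D)$, let $R_tg$ be the solution $v\in H_0^1(D)$ of $(t+L)v=g$, and set
$$T_t=\vartheta R_t .$$
The operator $R_t$ is self-adjoint, and $R_tg\in C^1(D)$ if $g$ is bounded. The operator $T_0$ is the classical canonical solution operator on $D$; in particular $\bar\partial T_0=I$.

For an operator $X$, let $\|X\|$ be the larger of its norms on $L^1(D)$ and $L^\infty(D)$. By Riesz–Thorin, $\|X\|$ bounds the norm of $X$ on every $L^p(D)$. By duality, the adjoint satisfies $\|X^*\|=\|X\|$. Operators initially defined on $L^2$ are extended to $L^1$ by continuity.

**Lemma.** *For all $t\ge0$,*
$$\|R_t\|\le C(1+t)^{-1},\qquad \|T_t\|\le C(1+t)^{-1/2}. \tag{1}$$

Bounds of this type are classical on smooth domains. The proof uses standard devices: a barrier, an interior gradient estimate, and a form of Kato's inequality up to the boundary (compare [BP]).

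*Proof.* Put $s=\sqrt{1+t}$ and $v=R_tg$. By linearity and density, it suffices to treat $0\le g\le1$. Then $v\ge0$ by the maximum principle.

*The bound for $R_t$.* Fix $z_0\in D$. Let $c$ be the centre of an exterior disc at a boundary point nearest to $z_0$. With $d=r+\operatorname{diam}D$, we have $r\le|z-c|\le d$ on $\overline D$. Put $m=2ds$ and $w=(r/|z-c|)^m\le 1$. Then $-Lw=m^2w/(4|z-c|^2)\ge s^2w$, so
$$(t+L)(1-w)\ \ge\ t+w\ \ge\ t+(r/d)^{2ds}\ \ge\ s^2/C .$$
For the last inequality, use the first summand if $t\ge1$ and the second if $t\le1$. The maximum principle gives $v\le Cs^{-2}(1-w)$. Since $1-w(z_0)\le m\log(|z_0-c|/r)\le m\,\delta(z_0)/r$ and $z_0$ is arbitrary,
$$0\le v\le Cs^{-2}\min(1,s\delta). \tag{2}$$
This bounds $R_t$ on $L^\infty$, and hence on $L^1$ by self-adjointness.

*A formula for $\vartheta v$.* Extend $v$ and $g$ by zero to $\mathbb C$. By (2), $v$ is continuous. Fix $\chi\in C_c^\infty(\{|z|<1\})$ equal to $1$ near $0$, and put
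$$\Gamma_\varepsilon(z)=\frac{\chi(z/\varepsilon)}{\pi z},\qquad \rho_\varepsilon(z)=-\frac{(\bar\partial\chi)(z/\varepsilon)}{\pi\varepsilon z}.$$
Both are supported in $\{|z|<\varepsilon\}$, and $\bar\partial\Gamma_\varepsilon+\rho_\varepsilon$ is the Dirac mass at $0$. Convolving with $\vartheta v$, and computing the norms by scaling, we get
$$\vartheta v=\Gamma_\varepsilon*Lv+(\vartheta\rho_\varepsilon)*v,\qquad \|\Gamma_\varepsilon\|_1\le C\varepsilon,\quad \|\vartheta\rho_\varepsilon\|_1\le C/\varepsilon. \tag{3}$$

*The bound for $T_t$ on $L^\infty$.* Given $z_0\in D$, take $\varepsilon=\min(1/s,\delta(z_0))$. On the disc $\{|z-z_0|<\varepsilon\}\subset D$ we have $\delta\le2\delta(z_0)$. So (2) gives $v\le C\varepsilon/s$ and $|Lv|=|g-tv|\le C$ there. By (3),
$$|\vartheta v(z_0)|\le C\varepsilon+C/s\le C/s.$$

*The bound for $T_t$ on $L^1$.* The potential $N=\frac2\pi\log|\cdot|*g$ is continuous and subharmonic, with $LN=-g$. The function $v+N$ is subharmonic in $D$, because $L(v+N)=-tv\le0$ there. It also satisfies the sub-mean value inequality at each point outside $D$, because $v$ vanishes at that point and $v\ge0$ everywhere. Hence $v+N$ is subharmonic on $\mathbb C$, that is, $g-Lv$ is a positive measure.

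The mass of this measure is $\int g$, since $v$ has compact support. Therefore $Lv$ is a measure on $\mathbb C$ of total variation at most $2\|g\|_1$. Now (3) with $\varepsilon=1/s$ gives
$$\|\vartheta v\|_1\le Cs^{-1}\|g\|_1+Cs\|v\|_1\le Cs^{-1}\|g\|_1 .\qquad\square$$

### Integration by parts

We record the following consequence of the proof.

> $(*)$ If $v=R_tg$ with $g$ bounded, there are $v_\nu\in C_c^\infty(D)$ such that $v_\nu\to v$ and $\vartheta v_\nu\to\vartheta v$ pointwise and boundedly.

Indeed, take cutoffs $\eta_\nu\in C_c^\infty(D)$ with $0\le\eta_\nu\le1$, $\eta_\nu=1$ where $\delta\ge1/\nu$, and $|\nabla\eta_\nu|\le C\nu$. By (2), $v\nabla\eta_\nu$ is uniformly bounded. By (1), $\vartheta v$ is bounded. So it suffices to mollify $\eta_\nu v\in C^1_c(D)$.

If $h$ and $\bar\partial h$ are integrable, then $(*)$ and dominated convergence give $\langle h,\vartheta R_tg\rangle=\langle\bar\partial h,R_tg\rangle$ for all bounded $g$. Thus
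$$T_t^*h=R_t\bar\partial h\qquad\text{whenever } h,\ \bar\partial h\in L^1(D). \tag{4}$$

### The path $A_t$

The resolvent identity $R_t-R_\tau=(\tau-t)R_\tau R_t$ gives $T_t-T_\tau=(\tau-t)T_\tau R_t$. By (1), both families are therefore continuously differentiable in the norm $\|\cdot\|$, with
$$R_t'=-R_t^2,\qquad T_t'=-T_tR_t. \tag{5}$$
Define the self-adjoint operators
$$A_t=I-\int_0^tT_\tau T_\tau^*\,d\tau .$$
Since $\|T_\tau T_\tau^*\|\le C/(1+\tau)$,
$$\|A_t\|\le1+C\log(1+t). \tag{6}$$
Finally,
$$A_t\vartheta\varphi=T_tL\varphi\qquad\text{for }\varphi\in C_c^\infty(D). \tag{7}$$
Indeed, both sides equal $\vartheta\varphi$ at $t=0$, and by (4) and (5) both have derivative $-T_tR_tL\varphi$.

## 3. Proof of the Theorem

A superscript $j$ means that an operator on $D_j$ acts in the variable $z_j$, with the other variables fixed. By Fubini's theorem, $X^j$ has norm at most $\|X\|$ on every $L^p(\Omega)$, and operators acting in different variables commute. We omit the superscript when an operator is applied to a function of one variable.

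Define
$$\boxed{\;u=\sum_{j=1}^n\int_0^\infty T_t^jR_t^j\Big(\prod_{k\ne j}A_t^k\Big)f_j\,dt.\;} \tag{8}$$

**The estimate.** The integrand is continuous in $t$ with values in $L^p(\Omega)$. By (1) and (6),
$$\|u\|_p\le C\|f\|_p\int_0^\infty\frac{(1+C\log(1+t))^{n-1}}{(1+t)^{3/2}}\,dt .$$
The integral is finite and does not depend on $p$.

**Orthogonality.** If $h\in L^1(\Omega)$ is holomorphic, then (4), applied on almost every slice, gives
$$(T_t^j)^*h=0. \tag{9}$$
Each integrand in (8) lies in $T_t^j(L^p)$. Hence $\langle u,h\rangle=0$ for every holomorphic $h\in L^{p'}(\Omega)$.

**The equation.** By symmetry, it suffices to prove $\partial u/\partial\bar z_1=f_1$. Product test functions determine a distribution, so we must show that
$$\langle u,\vartheta_1\varphi\rangle=\langle f_1,\varphi\rangle\quad\text{for }\varphi=\varphi_1(z_1)\cdots\varphi_n(z_n),\ \ \varphi_k\in C_c^\infty(D_k),$$
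where $\vartheta_k=-\partial/\partial z_k$. Introduce the following bounded functions of one variable, which depend on $t$:
$$a_1=R_tL\varphi_1,\qquad a_k=A_t\varphi_k,\qquad b_k=R_tT_t^*\varphi_k\qquad(k\ge2).$$
By (4), (5), (7) and the definition of $A_t$,
$$R_tT_t^*\vartheta\varphi_1=-a_1',\qquad A_t\vartheta\varphi_1=\vartheta a_1,\qquad \vartheta b_k=-a_k'\quad(k\ge2). \tag{10}$$
Pair (8) with $\vartheta_1\varphi$ and move the operators onto the test function. The first two identities in (10) give
$$\langle u,\vartheta_1\varphi\rangle=\int_0^\infty\Big(-\langle f_1,a_1'a_2\cdots a_n\rangle+\sum_{j=2}^n\langle f_j,\vartheta_1\psi_j\rangle\Big)dt,\qquad \psi_j=a_1b_j\prod_{k\ne1,j}a_k .$$

Since $\bar\partial f=0$, we have $\langle f_j,\vartheta_1\psi\rangle=\langle f_1,\vartheta_j\psi\rangle$ for every test function $\psi$. This also holds for $\psi=\psi_j$. To see it, approximate $a_1$ and $b_j$ as in $(*)$, and approximate the other factors boundedly and almost everywhere by test functions. Dominated convergence applies because $f\in L^1$.

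By the third identity in (10), $\vartheta_j\psi_j=-a_j'\prod_{k\ne j}a_k$. The product rule now gives
$$\langle u,\vartheta_1\varphi\rangle=-\int_0^\infty\frac{d}{dt}\langle f_1,a_1a_2\cdots a_n\rangle\,dt .$$
At $t=0$ we have $a_1\cdots a_n=\varphi$. As $t\to\infty$, (1) and (6) give $\|a_1\cdots a_n\|_\infty=O(t^{-1}\log^{n-1}t)\to0$. So the right side equals $\langle f_1,\varphi\rangle$, as required.

**Uniqueness.** The difference $h$ of two canonical solutions is holomorphic, integrable, and orthogonal to all bounded holomorphic functions. For $\varphi$ as above, write $\varphi_k=g_k+T_0\bar\partial\varphi_k$. Each $g_k$ is bounded by (1), and holomorphic because $\bar\partial T_0=I$. Multiplying out, $\varphi$ is $g_1\cdots g_n$ plus terms each of which lies in some $T_0^j(L^\infty)$. By (9), $\langle h,\varphi\rangle=\langle h,g_1\cdots g_n\rangle=0$. Hence $h=0$. $\blacksquare$

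## 4. A remark on $C^{1,\alpha}$ factors

This section is not needed for the Theorem. It shows that the same proof covers the domains of [Li2], for all $1\le p\le\infty$, with $C$ now depending on $\Omega$.

The exterior disc condition was used only to prove (2). Suppose instead that $\partial D$ is $C^{1,\alpha}$, and let $\sigma=R_01$. Then $\sigma\in C^1(\overline D)$ by [GT, Theorem 8.34], so $0\le\sigma\le C\delta$. By the Hopf boundary lemma for $C^{1,\alpha}$ domains (see [AN]), $\nabla\sigma\ne0$ on $\partial D$. Hence $\max(\sigma,|\vartheta\sigma|^2)\ge\kappa$ on $\overline D$ for some $\kappa\in(0,1]$.

With $s=\sqrt{1+t}$, the barrier $\beta=1-e^{-s\sigma}$ satisfies $0\le\beta\le\min(1,Cs\delta)$ and
$$(t+L)\beta=t\beta+\big(s+s^2|\vartheta\sigma|^2\big)(1-\beta).$$
The right side is at least $(1-e^{-\kappa})t$ where $\sigma\ge\kappa$, and at least $\kappa t$ where $|\vartheta\sigma|^2\ge\kappa$. For $t\le1$ it is also at least $e^{-\sqrt2\max\sigma}$. So $(t+L)\beta\ge s^2/C$, and the maximum principle gives (2). The rest of the proof is unchanged.
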